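\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Greedy}{\mathsf{Greedy}}
\newcommand{\Fresh}{\mathsf{Fresh}}
\newcommand{\one}{\mathbf{1}}

\title{Estimating Matching and Vertex Cover\\Within a Factor of Exactly Two in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sublinear-time estimation of the sizes of a minimum vertex cover and a maximum matching in a graph with $n$ vertices and average degree $\bar d$. Behnezhad [FOCS'21] proved that the randomized greedy maximal matching algorithm has average query-complexity $O(\bar d\log n)$, and derived $(2+\epsilon)$-approximations in $\Ot(n/\epsilon^2)$ time. We show that the average query-complexity is \emph{exactly} $\bar d$ on every graph, even without caching. We then prove the following for both problems:
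\begin{itemize}
\item A multiplicative $2$-approximation, with no $\epsilon$ and no additive error, takes $\Ot(n)$ time in the adjacency list model.
\item A $(2,\epsilon n)$-approximation takes $\Ot(n/\epsilon)$ time in the adjacency matrix model. This improves on $\Ot(n/\epsilon^3)$ and is optimal in both parameters up to logarithmic factors.
\item For fixed $\epsilon$ and constant success probability, all three running times of Behnezhad hold without logarithmic factors.
\end{itemize}
The first item is our main result. To our knowledge, no $o(n^2)$-time algorithm was known to reach the factor $2$ for vertex cover in general graphs.
\end{abstract}

\section{Introduction}

Any maximal matching determines the size $\nu(G)$ of a minimum vertex cover and the size $\mu(G)$ of a maximum matching to within a factor of $2$. Finding a maximal matching takes $\Omega(n^2)$ queries in general \cite{ACK19}. Is the factor $2$ itself available in sublinear time, if we only ask for the sizes?

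We work in the two usual models:
\begin{itemize}
\item \textbf{Adjacency list:} a query returns the degree of a given vertex, or a given entry of its arbitrarily ordered list of neighbors.
\item \textbf{Adjacency matrix:} a query tells whether two given vertices are adjacent.
\end{itemize}

A sequence of papers \cite{PR07,NO08,YYI09,ORRR12,Beh21} has come arbitrarily close to the factor $2$. Since \cite{NO08}, the main tool has been the \emph{randomized greedy maximal matching} (RGMM) algorithm, which scans the edges in random order and keeps an edge when both its endpoints are still free. A local recursion decides whether one vertex gets matched, and sampling vertices then estimates the size of the matching. The expected cost of the recursion from a uniformly random vertex is the \emph{average query-complexity} of RGMM. Improving on Yoshida, Yamamoto, and Ito \cite{YYI09}, Behnezhad \cite[Theorem~1.1]{Beh21} bounded it by $O(\bar d\log n)$. We determine it.

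\begin{theorem}[See Theorem~\ref{thm:query} for a more general form]\label{thm:intro}
On every graph, the average query-complexity of RGMM without caching is exactly $\bar d$. For the caching oracle of \cite{Beh21} it is at most $\bar d$, with equality on forests.
\end{theorem}

The general form applies to subgraphs and to every prefix of the random order. Our algorithms use both features.

\subsection{Applications of the Exact Query-Complexity}

Throughout, $\Ot(\cdot)$ hides factors polylogarithmic in $n$.

\paragraph{Application 1:} Our main result answers the opening question, which is also the question that opens \cite{Beh21}.

\begin{theorem}\label{thm:two}
In the adjacency list model there is an $\Ot(n)$-time algorithm that, with high probability, returns $\widetilde\nu$ and $\widetilde\mu$ satisfying
\[
\nu(G)\le\widetilde\nu\le 2\nu(G)\qquad\text{and}\qquad \mu(G)/2\le\widetilde\mu\le\mu(G).
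\]
\end{theorem}

The algorithm of \cite[Theorem~1.2]{Beh21} has ratio $2+\epsilon$ and takes $O(n)+\Ot(\Delta/\epsilon^2)$ time, where $\Delta$ is the maximum degree. It is no longer sublinear when $\epsilon$ is small enough to be rounded away. For vertex cover, the only earlier sublinear algorithms with ratio $2$ that we know of are for restricted classes, such as graphs of bounded neighborhood independence \cite{AS19}. For matching, ratios below $2$ are known at a polynomially higher cost: $n^{1+\delta}$ time for any fixed $\delta>0$ \cite{BRRS23}, with better ratios in $\Ot(n^{1.5})$ time \cite{MRT25} and in $n^{2-\Omega(1)}$ time \cite{BKS23}.

The running time in Theorem~\ref{thm:two} is optimal up to logarithmic factors, since detecting a single edge takes $\Omega(n)$ queries. For vertex cover, no constant ratio below $2$ is possible even in polynomial time, assuming the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$ \cite{KR08}. A recent preprint proves NP-hardness below $2$ without that conjecture \cite{OAI26}.

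We do not know whether the logarithmic factors in Theorem~\ref{thm:two} can be removed. We also note that the absolute constant hidden in the running time for $\widetilde\mu$ is very large. The algorithm for $\widetilde\nu$ has no such constant.

\paragraph{Application 2:} In the adjacency matrix model, detecting a single edge takes $\Omega(n^2)$ queries, so some additive error is necessary. We find its cost, improving the bound $\Ot(n/\epsilon^3)$ of \cite[Theorem~1.4]{Beh21}.

\begin{theorem}\label{thm:matrix}
Let $1/n\le\epsilon\le1/10$. In the adjacency matrix model, $(2,\epsilon n)$-approximations of $\nu(G)$ and $\mu(G)$ can be computed with high probability in $\Ot(n/\epsilon)$ time. Each of the two tasks needs $\Omega(n/\epsilon)$ queries.
\end{theorem}

\paragraph{Application 3:} For fixed $\epsilon$, the three algorithms of \cite{Beh21} can be made optimal up to constant factors.

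\begin{theorem}\label{thm:nolog}
Fix $\epsilon>0$. For both problems, the following can be computed with success probability at least $2/3$:
\begin{itemize}
\item[(i)] a $(2+\epsilon)$-approximation in $O(n)$ expected time with adjacency list queries;
\item[(ii)] a $(2,\epsilon n)$-approximation in $O(\bar d+1)$ expected time with adjacency list queries;
\item[(iii)] a $(2,\epsilon n)$-approximation in $O(n)$ expected time with adjacency matrix queries.
\end{itemize}
\end{theorem}

For small $\epsilon$, item (ii) meets the lower bound of Parnas and Ron \cite{PR07}. Items (i) and (iii) meet the lower bounds above.

\subsection{Our Techniques \& Background}

The analyses in \cite{YYI09,Beh21} charge recursive calls to other permutations. In \cite{Beh21}, the factor $\log n$ comes from the depth of the recursion. We instead reveal the edges in order and follow a martingale. This follows the potential-function method that Dalirrooyfard, Makarychev, and Mitrovi\'c developed for correlation clustering \cite{DMM24} and for greedy independent sets \cite{DMM26}. On the line graph their bound is the one of \cite{YYI09}, which can be as large as $\bar d\Delta$. We apply the method to the one-endpoint recursion of \cite{Beh21}, where gains and losses cancel exactly.

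A faster oracle does not by itself give the factor $2$. Sampling makes errors, and a maximal matching may leave no room for them. We create room in two ways.

\emph{Vertices that are matched late give slack.} Give the edges random ranks in $[0,1]$. Simulating RGMM up to time $t$ costs only $t\bar d$ per vertex, so only late matches are expensive to count. We show that a vertex matched at time $t$ also contributes about $t$ to the gap between the number of matched vertices and the optimum. For matching, this refines the known fact that RGMM beats $1/2$ on bounded-degree graphs \cite{DF91,MP97}. For vertex cover the statement is false for RGMM, as triangles show. We prove it, up to a logarithmic factor, for a variant that uses fresh randomness in every recursive call. Multilevel sampling \cite{Giles08} then gives ratio $2$ with additive error $\zeta$ in time $\Ot(nD/\zeta)$, when all lists have length at most $D$. In $\Ot(n)$ time, the remaining error is a small fraction of $D$.

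\emph{One neighborhood pays for the remaining error.} As in \cite{PR07}, we put all vertices of degree above $D$ into the cover. Suppose we also find a vertex of degree about $D$ outside an optimal cover. All its neighbors belong to that cover, so we can include them at cost one each instead of two. This saves $\Omega(D)$. We show that there is always a scale $D$ at which such a saving exceeds all our losses. The algorithm need not recognize this scale, because each attempt yields a valid upper bound and we keep the smallest. For matching, the Tutte--Berge formula takes the place of the optimal cover, and its odd components need an additional argument.

\section{Preliminaries}\label{sec:prelim}

The input $G=(V,E)$ is simple, with $n\ge3$ vertices and $m$ edges. For $U\subseteq V$, let $U_{>D}$ be the set of vertices of $U$ whose degree in $G$ exceeds $D$. An $(\alpha,\epsilon n)$-approximation means
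\[
\nu(G)\le\widetilde\nu\le\alpha\nu(G)+\epsilon n\qquad\text{or}\qquad \mu(G)/\alpha-\epsilon n\le\widetilde\mu\le\mu(G),
\]
respectively. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any chosen constant $c$. Arithmetic on reals, and drawing a uniform or exponential real, take unit time. If an algorithm is correct w.h.p., a bound on its expected time becomes a high probability bound by running $O(\log n)$ copies in parallel and taking the first to finish. We do this without further comment.

\paragraph{Hosted graphs.} A \emph{hosted graph} is a pair of simple graphs $H\subseteq K$. We have adjacency list access to the \emph{host} $K$. In constant time we can test whether an edge of $K$ lies in $H$, and draw a uniform vertex of $X:=V(H)$, whose size is known. We write $\ell(v)=\deg_K(v)$ and $\vol=\sum_{v\in X}\ell(v)$. There are two examples to keep in mind. In the list model, $K=G$ and $H=G-Z$ for an explicit vertex set $Z$. In the matrix model, $K$ is the complete graph and $H=G$. (Scanning all pairs in random order was used for independent sets in \cite{MRTV25}.)

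We use three known results.

\begin{proposition}[Tutte--Berge formula, see \cite{LP86}]\label{prop:tb}
$\mu(G)=\min_{A\subseteq V}\big(|A|+\sum_C\lfloor|C|/2\rfloor\big)$, where $C$ ranges over the connected components of $G-A$.
\end{proposition}

\begin{proposition}[Bernstein's inequality]\label{prop:bern}
The average of $N$ independent copies of a $[0,1]$-valued variable of mean $p$ is within $\sqrt{2p\Lambda/N}+\Lambda/N$ of $p$ with probability at least $1-2e^{-\Lambda}$.
\end{proposition}

\begin{proposition}[{\cite{ORRR12}, \cite[Appendix~A]{Beh21}}]\label{prop:lazy}
Given adjacency list access to a graph on at most $n$ vertices, a data structure can lazily assign independent uniform ranks in $[0,1]$ to the edges, and report on request the $i$-th lowest edge at a vertex together with its rank. W.h.p., for every vertex and every $j$, the requests $i=1,\dots,j$ at that vertex take $\Ot(j)$ time in total.
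\end{proposition}

\section{The Exact Query-Complexity of RGMM}\label{sec:query}

Let $H\subseteq K$ be a hosted graph. Give each edge $e$ of $K$ an independent uniform rank $\rho(e)\in[0,1]$, and run the greedy matching algorithm on $H$ in increasing order of rank. For $v\in X$, let $\tau_v$ be the rank of the edge that matches $v$, with $\tau_v=\infty$ if there is none.

\begin{algorithm}[H]
\caption{$\Greedy(v,t)$, for $v\in X$ and $t\in[0,1]$.}
\ForEach{edge $e=vx$ of $K$ with $\rho(e)<t$, in increasing order of rank}{
\lIf{$e\in H$ and $\Greedy(x,\rho(e))=\infty$}{\Return $\rho(e)$}}
\Return $\infty$
\end{algorithm}

We call an iteration of the loop a \emph{probe}. Let $T(v,t)$ be the number of probes of $\Greedy(v,t)$, including those of all recursive calls. Nothing is cached.

\begin{observation}\label{obs:correct}
$\Greedy(v,t)$ returns $\tau_v$ if $\tau_v<t$, and $\infty$ otherwise. Its loop reaches an edge of rank below $t$ if and only if $v$ is free just before that edge is processed.
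\end{observation}
\begin{proof}
An edge of $H$ joins the matching exactly when both endpoints are free just before it is processed. Both statements follow by induction on the number of edges of rank below $t$.
\end{proof}

\begin{theorem}\label{thm:query}
For every hosted graph and every $t\in[0,1]$, we have $\E\sum_{v\in X}T(v,t)=t\cdot\vol$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro} via Theorem~\ref{thm:query}]
Take $H=K=G$ and $t=1$, so that $\vol=n\bar d$. The probes are exactly the calls to the edge oracle of \cite[Section~3]{Beh21} with its cache switched off. Caching does not change any answer, so it only prunes the recursion tree. In a forest, every stack of calls is a simple path from the root, so no call is repeated and nothing is pruned.
\end{proof}

By Proposition~\ref{prop:lazy}, w.h.p.\ a call can be executed in time $\Ot(1+T(v,t))$.

\subsection{Proof of Theorem~\ref{thm:query}}

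Let $f_1,\dots,f_M$ be the edges of $K$ in increasing order of rank. We reveal them one at a time. After $k$ steps, define:
\begin{itemize}
\item $\chi_k(v)=1$ if $v\in X$ and $v$ is still free, and $\chi_k(v)=0$ otherwise;
\item $T_k(v)$, for $v\in X$, as the number of probes of a call on $v$ whose horizon $t$ admits exactly $f_1,\dots,f_k$;
\item $w_k(x,y)=1+T_k(x)$ if $xy\in H$, and $w_k(x,y)=1$ for all other edges $xy$ of $K$.
\end{itemize}
These depend only on $f_1,\dots,f_k$. If $f_{k+1}=xy$, then Observation~\ref{obs:correct} gives
\begin{equation}\label{eq:step}
T_{k+1}(y)=T_k(y)+w_k(x,y)\chi_k(y)\qquad\text{for }y\in X,
\end{equation}
and symmetrically for $x$. No other count changes. Define
\[
\Phi_k=\sum_{(x,y)}w_k(x,y)\chi_k(y),
\]
where the sum is over both orientations of the $M-k$ unrevealed edges. The edge $f_{k+1}$ is uniform among these. So by \eqref{eq:step}, the conditional expected increase of $\sum_vT_k(v)$ in the next step is $\Phi_k/(M-k)$.

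\begin{claim}\label{cl:mart}
$\E[\Phi_{k+1}\mid f_1,\dots,f_k]=\frac{M-k-1}{M-k}\,\Phi_k$.
\end{claim}
\begin{proof}
We sum $\Phi_{k+1}$ over the $M-k$ choices of $f_{k+1}$. Each term of $\Phi_k$ is still present for $M-k-1$ choices. This contributes $(M-k-1)\Phi_k$, plus the changes in the terms that are present.

Since $K$ is simple, $f_{k+1}$ shares at most one endpoint with any other edge. So in a term $w(x,y)\chi(y)$ at most one factor changes, and each change is described by a triple $(a,b,c)$, where $ab$ and $bc$ are distinct unrevealed edges and $bc\in H$:
\begin{itemize}
\item If $f_{k+1}=ab$, then by \eqref{eq:step} the term of $(b,c)$ grows by $w_k(a,b)\chi_k(b)\chi_k(c)$.
\item If $f_{k+1}=bc$, then $\chi(b)$ drops by $\chi_k(b)\chi_k(c)$, so the term of $(a,b)$ drops by $w_k(a,b)\chi_k(b)\chi_k(c)$.
\end{itemize}
The two changes of each triple cancel.
\end{proof}

As $\Phi_0=\vol$, Claim~\ref{cl:mart} gives $\E\Phi_k/(M-k)=\vol/M$ for all $k<M$. Therefore $\E\sum_vT_k(v)=k\cdot\vol/M$. The number of edges of rank below $t$ has mean $tM$ and is independent of their order. This proves Theorem~\ref{thm:query}.\qed

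\subsection{An Oracle with Fresh Randomness}

For vertex cover we use a variant in which the calls share no randomness. Recursions with fresh samples appear in \cite{KMNT20,CR26}, and equation \eqref{eq:ode} below is a form of the recursion that describes random greedy algorithms on trees (cf.\ \cite{GG10}).

\begin{algorithm}[H]
\caption{$\Fresh(v,t)$, for $v\in X$ and $t\ge0$.}
\ForEach{arrival $s<t$ of a new Poisson process of rate $\ell(v)$, in increasing order}{
Pick a uniformly random edge $e=vx$ of $K$ at $v$.\\
\lIf{$e\in H$ and $\Fresh(x,s)=\infty$}{\Return $s$}}
\Return $\infty$
\end{algorithm}

Again, an iteration is a probe. It takes constant time. The recursion is dominated by a branching process of expected size at most $e^{t\max\ell}$, so it ends almost surely. For this oracle, let $\tau_v$ be the first arrival in $[0,\infty)$ at which the test succeeds, or $\infty$ if there is none. As before, a call returns $\tau_v$ if $\tau_v<t$. Let $q_v(t)=\Pr[\tau_v\ge t]$.

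\begin{lemma}\label{lem:fresh}
For all $v\in X$ and $t\ge0$,
\begin{equation}\label{eq:ode}
q_v(t)=\exp\Big(-\int_0^t\sum_{x\in N_H(v)}q_x(s)\,ds\Big).
\end{equation}
The expected number of probes of $\Fresh(v,t)$, summed over $v\in X$, is $t\cdot\vol$.
\end{lemma}
\begin{proof}
By thinning, the successful arrivals at $v$ form a Poisson process of intensity $\sum_{x\in N_H(v)}q_x(s)$. This gives \eqref{eq:ode}. Let $c_v(t)$ be the expected number of probes, and put $z_v=\ell(v)+\sum_{x\in N_H(v)}c_x$. An arrival at time $s$ is processed with probability $q_v(s)$, so $c_v'=q_vz_v$. Hence
\[
\Big(\sum_vq_vz_v\Big)'=\sum_v\sum_{x\in N_H(v)}\big(-q_vq_xz_v+q_vq_xz_x\big)=0 .
\]
Thus $\sum_vc_v'$ always equals its initial value $\vol$.
\end{proof}

\section{Factor-Two Estimators with Small Additive Error}\label{sec:est}

This section proves the lemma on which Theorems~\ref{thm:two} and~\ref{thm:matrix} rest. Note that $\widehat\mu$ estimates $\mu(H)$ from above.

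\begin{lemma}\label{lem:est}
Let $H\subseteq K$ be a hosted graph on at most $n$ vertices. Suppose we are given $1\le D\le4n$ with $\ell(v)\le D$ for all $v\in X$, and $0<\zeta\le n$. In time $\Ot(nD/\zeta)$ we can w.h.p.\ compute
\begin{itemize}
\item[(a)] $\widehat\mu$ with $\mu(H)\le\widehat\mu\le2\mu(H)-\dfrac{\mu(H)}{64D}+\zeta$;
\item[(b)] $\widehat\nu$ with $\nu(H)\le\widehat\nu\le2\nu(H)+\zeta$, provided that $\zeta\ge1/8$.
\end{itemize}
\end{lemma}

For (a) we use $\Greedy$, with horizon $t^*=1$ and $\kappa=1/2$. For (b) we use $\Fresh$, with
\[
\gamma=\frac1{100\ln n},\qquad t^*=1/\gamma,\qquad\kappa=\gamma/10 .
\]
In both cases $\kappa t^*\le1\le t^*$. For the oracle in use, define
\[
F(t)=\sum_{v\in X}\Pr[\tau_v<t],\qquad F=F(t^*),\qquad S=\sum_{v\in X}\E\big[\tau_v\cdot\one(\tau_v<t^*)\big].
\]
The next two lemmas say that $S$ measures slack.

\begin{lemma}\label{lem:slackmu}
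For $\Greedy$, we have $\mu(H)\le F-\kappa S$ and $F\le2\mu(H)$.
\end{lemma}

\begin{lemma}\label{lem:slacknu}
For $\Fresh$, we have $\nu(H)\le F-\kappa S+n^{-90}$, and $F(t)\le2\nu(H)$ for all $t$.
\end{lemma}

We first deduce Lemma~\ref{lem:est} from them. For $\Fresh$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:Fprime}
F'(t)=-\sum_{v\in X}q_v'(t)=2\sum_{uv\in H}q_u(t)q_v(t).
\end{equation}

\begin{claim}\label{cl:S}
For both oracles, $S\ge F/(16D)$.
\end{claim}
\begin{proof}
Let $m_H$ be the number of edges of $H$. We claim that $F(t)\le2m_Ht$ and $F\ge m_H/(2D)$. For $\Greedy$, each edge has rank below $t$ with probability $t$, and the matched vertices cover all edges. For $\Fresh$, we have $e^{-Dt}\le q_v(t)\le1$. So \eqref{eq:Fprime} gives the first bound, and also $F\ge F(1/D)\ge(1-e^{-2})m_H/D$. In both cases $F(1/(8D))\le F/2$. Thus at least half of $F$ comes from times at least $1/(8D)$.
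\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est} via Lemmas~\ref{lem:slackmu} and~\ref{lem:slacknu}]
We estimate
\[
\Psi:=F-\frac{\kappa S}2=\sum_{v\in X}\E\Big[\Big(1-\frac{\kappa\tau_v}2\Big)\one(\tau_v<t^*)\Big].
\]
Let $t_{-1}=0$ and $t_k=\min\{2^k/D,t^*\}$. The windows $[t_{k-1},t_k)$ with $0\le k<L$ partition $[0,t^*)$, where $L=O(\log n)$. Let $F_k$ and $\Psi_k\le F_k$ be the contributions of window $k$ to $F$ and $\Psi$. For $k\ge1$ we have $t_k\le2t_{k-1}$, so $F_kt_k\le2S$. For $k=0$, Claim~\ref{cl:S} gives $F_0t_0\le16S$.

Take $\Lambda=\Theta(\log n)$ and set
\[
\beta_k=\frac{\kappa t_k}{64L}\le1,\qquad N_k=\Big\lceil\frac{8Ln\Lambda}{\beta_k\zeta}\Big\rceil .
\]
For window $k$, make $N_k$ independent oracle calls with horizon $t_k$. Each call starts at a uniform vertex and uses its own randomness. It scores $1-\kappa\tau/2\in[0,1]$ if it returns a value $\tau$ in the window, and $0$ otherwise. The average score times $|X|$ is an unbiased estimate of $\Psi_k$. Put $u_k=|X|\Lambda/N_k\le\beta_k\zeta/(8L)$. By Proposition~\ref{prop:bern} and the AM--GM inequality, w.h.p.\ the error is at most
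\[
\sqrt{2F_ku_k}+u_k\le\beta_kF_k+\frac{2u_k}{\beta_k}\le\frac{\kappa S+\zeta}{4L}.
\]
So the sum $\widehat\Psi$ of the estimates is within $(\kappa S+\zeta)/4$ of $\Psi$. We output $\widehat\Psi+\zeta/2$, which satisfies
\[
F-\kappa S+\frac\zeta4\;\le\;\widehat\Psi+\frac\zeta2\;\le\;F-\frac{\kappa S}4+\zeta\;\le\;\Big(1-\frac\kappa{64D}\Big)F+\zeta .
\]
The last step is Claim~\ref{cl:S}. Now Lemma~\ref{lem:slackmu} gives (a), and Lemma~\ref{lem:slacknu} gives (b).

By Theorem~\ref{thm:query} or Lemma~\ref{lem:fresh}, a call for window $k$ takes expected time $\Ot(1+Dt_k)$. This is $\Ot(Dt_k)$, because $t_k\ge1/D$. Since $N_kt_k=\Ot(n/\zeta)$, the total is $\Ot(nD/\zeta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slackmu}}

Let $M$ be the greedy matching of $H$, and let $M^*$ be a fixed maximum matching. Then $F=2\E|M|\le2\mu(H)$. Let $b$ count the edges of $M^*$ with both endpoints matched by $M$. Let $o$ count the vertices matched by $M$ but not by $M^*$. By maximality of $M$, we have $2|M|=\mu(H)+b+o$.

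For $e=uv\in M^*$, run the greedy algorithm on $H-e$ with the same ranks. Let $\sigma_e$ be the first time at which $u$ or $v$ is matched in that run, with $\sigma_e=1$ if this never happens. The two runs agree before time $\min\{\sigma_e,\rho(e)\}$. Hence $\min\{\tau_u,\tau_v\}\le\sigma_e$, and $e\in M$ if and only if $\rho(e)<\sigma_e$. As $\sigma_e$ is independent of $\rho(e)$,
\[
\sum_{e\in M^*}\E\sigma_e=\E|M\cap M^*|\le\E b .
\]
To bound $S$, charge the earlier endpoint of each $e\in M^*$ to $\sigma_e$, and every other matched vertex to $1$. This gives
\[
S\le\sum_{e\in M^*}\E\sigma_e+\E[b+o]\le2\E[b+o]=2(F-\mu(H)).\qed
\]

\subsection{Proof of Lemma~\ref{lem:slacknu}}

Let $Y$ be a minimum vertex cover of $H$. By \eqref{eq:Fprime}, $F'\le2\sum_{v\in Y}(-q_v')$. So $F(t)\le2|Y|$.

For the other inequality we construct a large independent set, in the spirit of the Caro--Wei bound (see \cite{AS16}). Write $p_v=q_v(t^*)$ and $y_v(t)=\int_0^tq_v$. Then
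\[
\sum_{v\in X}p_v=|X|-F,\qquad S=\sum_{v\in X}\int_0^{t^*}\big(q_v(t)-p_v\big)\,dt .
\]
Put $\eta=e^{-1/\gamma}=n^{-100}$, and note that $x^\gamma\ge1/e$ whenever $x\ge\eta$.

Give each vertex $v$ an independent alarm. It rings at most once in $[0,t^*]$, with hazard rate $\gamma q_v(t)$. So $v$ has not rung by time $t$ with probability $e^{-\gamma y_v(t)}$. By \eqref{eq:ode}, no neighbor of $v$ has rung by time $t$ with probability $q_v(t)^\gamma$. Define two sets:
\begin{itemize}
\item $J_1$ contains the vertices that ring before any of their neighbors has rung.
\item $J_2$ contains each vertex $v$ such that neither $v$ nor any neighbor rings, and an independent coin of bias $p_v^{1-\gamma}$ shows heads.
\end{itemize}
Every edge inside $J_1\cup J_2$ lies inside $J_2$. Deleting one endpoint of each such edge leaves an independent set.

\paragraph{The vertices.} We have $\Pr[v\in J_2]=p_ve^{-\gamma y_v(t^*)}$, and $e^{-\gamma y_v(t^*)}=1-\int_0^{t^*}\gamma q_ve^{-\gamma y_v}\,dt$. Therefore
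\[
\Pr[v\in J_1\cup J_2]=p_v+\int_0^{t^*}\gamma e^{-\gamma y_v}\,q_v\,(q_v^\gamma-p_v)\,dt .
\]
Here $e^{-\gamma y_v}\ge1/e$, because $\gamma t^*=1$. For $0\le p\le q\le1$ we have $q\le q^\gamma$, and so
\[
q(q^\gamma-p)\ge q^\gamma(q-p)\ge\max\{0,(q-p-\eta)/e\}.
\]
Summing over $v$ yields $\E|J_1\cup J_2|\ge|X|-F+e^{-2}\gamma S-n\eta$.

\paragraph{The edges.} An edge $uv$ lies inside $J_2$ only if $u\in J_2$ and the coin of $v$ shows heads. This has probability at most $p_up_v^{1-\gamma}\le e\,p_u(p_v+\eta)$. By \eqref{eq:Fprime}, $F'$ is nonincreasing, so
\[
S=\int_0^{t^*}tF'(t)\,dt\ge\frac{(t^*)^2}2F'(t^*)=\gamma^{-2}\sum_{uv\in H}p_up_v .
\]
The expected number of edges inside $J_2$ is thus at most $e\gamma^2S+en^2\eta$.

Since $\gamma\le1/100$, we have $e^{-2}-e\gamma\ge1/10$. Hence $H$ has an independent set of size at least $|X|-F+\gamma S/10-n^{-90}$. Its complement is the required cover.\qed

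\section{The Algorithms for the Adjacency List Model}\label{sec:list}

We now prove Theorem~\ref{thm:two}. We begin by querying all degrees. For every $Z\subseteq V$,
\begin{equation}\label{eq:valid}
\nu(G)\le|Z|+\nu(G-Z)\qquad\text{and}\qquad\mu(G)\le|Z|+\mu(G-Z).
\end{equation}
Both algorithms try polylogarithmically many \emph{candidates} $(Z,D)$, where $Z\supseteq V_{>D}$. To each they apply Lemma~\ref{lem:est}, with $K=G$, $H=G-Z$, degree bound $D$, and $\zeta=\Theta(D)$. This takes $\Ot(n)$ time per candidate. The \emph{value} of the candidate is $|Z|$ plus the estimate for $G-Z$.

W.h.p.\ all estimates meet their guarantees, and we assume this below. By \eqref{eq:valid}, every value is then an upper bound on the optimum. The optimum is an integer, so it suffices to show that some value is less than twice the optimum plus one.

\subsection{Proof of Theorem~\ref{thm:two}: Vertex Cover}

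\begin{algorithm}[H]
\caption{The estimator for $\nu(G)$. A candidate $(Z,D)$ is evaluated with $\zeta=D/8$.}
\ForEach{power of two $D$ with $1\le D<2n$}{
Evaluate $(V_{>D},D)$.\\
\If{$V_{>D/2}\ne\emptyset$}{Repeat $\Theta(\log n)$ times: draw $v\in V_{>D/2}$ uniformly and evaluate $(V_{>D}\cup N(v),D)$.}}
\Return the smallest value found, rounded down.
\end{algorithm}

The running time is $\Ot(n)$. Fix a minimum vertex cover $Y$, and let $I=V\setminus Y$ and $\nu=\nu(G)$. Since $\nu(G-Z)\le|Y\setminus Z|$, the value of $(Z,D)$ is at most
\begin{equation}\label{eq:vcvalue}
|Z|+2|Y\setminus Z|+D/8=2\nu-|Y\cap Z|+|I\cap Z|+D/8 .
\end{equation}
Let $D\ge1$ be the smallest power of two with $|I_{>D}|\le D/4$. Clearly $D<2n$.

\textbf{Case (1)} $D=1$. Then $I_{>1}=\emptyset$, and $(V_{>1},1)$ has value at most $2\nu+1/8$.

In the other two cases $D\ge2$, so minimality gives $|I_{>D/2}|>D/8$.

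\textbf{Case (2)} $|Y_{>D/2}|\ge2|I_{>D/2}|$. By \eqref{eq:vcvalue}, the candidate $(V_{>D/2},D/2)$ has value at most $2\nu-D/8+D/16<2\nu$.

\textbf{Case (3)} $|Y_{>D/2}|<2|I_{>D/2}|$. A uniform vertex of $V_{>D/2}$ lies in $I$ with probability more than $1/3$. So w.h.p.\ one of the drawn vertices $v$ lies in $I$. Then $N(v)\subseteq Y$. For $Z=V_{>D}\cup N(v)$ we get $|Y\cap Z|>D/2$ and $|I\cap Z|=|I_{>D}|\le D/4$. The value is at most $2\nu-D/2+D/4+D/8<2\nu$.

In each case the output lies in $[\nu,2\nu]$.\qed

\subsection{Proof of Theorem~\ref{thm:two}: Matching}

Write $\mu=\mu(G)$. For the analysis, fix a set $A$ attaining the minimum in Proposition~\ref{prop:tb}. In this subsection, a \emph{component} is a component of $G-A$. Let $W$ be the union of the components with at least two vertices. Each of these has $|C|\le3\lfloor|C|/2\rfloor$, so
\begin{equation}\label{eq:W}
|A|+|W|\le3\mu .
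\end{equation}

The set $A$ will play the role of $Y$. There is one new loss: deleting vertices from an odd component can cost one unit, through parity. When $A$ is large, we pay for this with the term $\mu(H)/(64D)$ in Lemma~\ref{lem:est}(a). When $A$ is small, a coarser estimate suffices. It uses greedy matchings with capacities, a device also used in \cite{BRRS23}.

\begin{claim}\label{cl:coarse}
In $\Ot(n)$ time we can w.h.p.\ compute a number $B\ge\mu$ such that $B\le2\mu$ whenever $|A|\le\mu/100$.
\end{claim}
\begin{proof}
Let $G'$ be the bipartite graph with left side $V$ and right side $V\times\{1,\dots,10\}$, where $u$ is adjacent to $(v,i)$ if and only if $uv\in E$. Its lists can be simulated with constant overhead. Every maximal matching $M'$ of $G'$ satisfies
\begin{equation}\label{eq:blow}
2\mu\le1.1|M'|\qquad\text{and}\qquad|M'|\le3\mu+10|A|.
\end{equation}
For the first bound, take both orientations $(u,v)$ of each edge of a maximum matching of $G$. For each of these $2\mu$ pairs, either $u$ is matched on the left, or all ten copies of $v$ are matched on the right. The first holds for at most $|M'|$ pairs, and the second for at most $|M'|/10$. For the second bound, each edge of $M'$ has its left end in $A\cup W$ or its right end in a copy of $A$. Now apply \eqref{eq:W}.

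If $m<n$, compute one such $M'$ directly and let $B'=|M'|$. Otherwise, note that $G'$ has $11n$ vertices, $20m$ edges, and maximum degree at most $10n$. So RGMM matches a uniform vertex of $G'$ with probability $\Omega(m/n^2)$. By Proposition~\ref{prop:bern}, $O(n^2\log n/m)$ independent calls to $\Greedy(\cdot,1)$ yield w.h.p.\ a number $B'$ between $\E|M'|$ and $1.1\,\E|M'|$. By Theorem~\ref{thm:query}, each call takes expected time $\Ot(m/n)$.

Return $B=0.55B'$. By \eqref{eq:blow}, $\mu\le B\le0.605(3\mu+10|A|)$. This is at most $2\mu$ if $|A|\le\mu/100$.
\end{proof}

We use the absolute constants
\[
\delta=\frac1{40000},\qquad\Gamma=2^{1+12/\delta},\qquad\xi=\frac1{32\Gamma}.
\]
A \emph{scale} is a power of two that is at least $2$.

\begin{algorithm}[H]
\caption{The estimator for $\mu(G)$. A candidate $(Z,D)$ is evaluated with $\zeta=\xi D/2$.}
Compute $B$ by Claim~\ref{cl:coarse}.\\
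\ForEach{scale $D<4n$}{
Evaluate $(V_{>D},D)$.\\
\ForEach{scale $D'<D$ and power $p$ of $1/2$ in $[\delta/(24n),1/D]$, $\Theta(\log n)$ times each}{
Sample each vertex of $V_{>D'}$ independently with probability $p$.\\
Let $Z$ consist of $V_{>D}$ and the first $D'$ neighbors of every sampled vertex.\\
Evaluate $(Z,D)$.}}
Let $U$ be the smallest among $B$ and all the values found.\\
\Return $\lfloor U\rfloor/2$
\end{algorithm}

Building one set $Z$ takes expected time $O(n+pnD')=O(n)$, so the running time is $\Ot(n)$. We have $U\ge\mu$, and we must show $U<2\mu+1$. By Claim~\ref{cl:coarse}, we may assume from now on that $|A|>\mu/100$.

\begin{claim}\label{cl:value}
If $Z$ contains $a$ vertices of $A$ and meets $h$ components, then the candidate $(Z,D)$ has value at most
\[
2\mu-\frac a2+2\Big(h-\frac{3\delta\mu}D\Big)+\frac{\xi D}2 .
\]
\end{claim}
\begin{proof}
We have $\mu(G-Z)\le|A|-a+\sum_C\lfloor|C\setminus Z|/2\rfloor$. A component that meets $Z$ satisfies $|C\cap Z|+2\lfloor|C\setminus Z|/2\rfloor\le2\lfloor|C|/2\rfloor+1$. Hence
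\[
|Z|+2\mu(G-Z)\le2\mu-a+h .
\]
Equality in Proposition~\ref{prop:tb} forces a maximum matching of $G$ to have $\lfloor|C|/2\rfloor$ edges inside each component, and to match every vertex of $A$ to a vertex outside $A$. These partners therefore lie in distinct components. So $\mu(G-Z)\ge|A|-a-h$. By Lemma~\ref{lem:est}(a), the value is at most
\[
2\mu-a+h-\frac{|A|-a-h}{64D}+\frac{\xi D}2\le2\mu-\frac a2+2h-\frac{|A|}{64D}+\frac{\xi D}2 .
\]
Finally, $|A|/64>\mu/6400\ge6\delta\mu$.
\end{proof}

For a scale $D$, let $r(D)$ be the number of components with more than $D/2$ vertices. Let $b(D)$ be the number of vertices of $V_{>D}$ that lie in components with at most $D/2$ vertices. Then $V_{>D}$ meets at most $r(D)+b(D)$ components. Call $D$ \emph{good} if $r(D)\le\delta\mu/D$.

\begin{claim}\label{cl:good}
The smallest good scale is at most $\Gamma$, and consecutive good scales have ratio at most $\Gamma$.
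\end{claim}
\begin{proof}
A component $C$ is counted in $r(D)$ only if $2\le D<2|C|$. So $\sum_DD\,r(D)\le4|W|\le12\mu$, by \eqref{eq:W}. Hence at most $12/\delta$ scales are not good.
\end{proof}

Let $D$ be the smallest good scale with $b(D)\le\xi D$. Every scale that is at least $2n$ has $r=b=0$, so $D<4n$.

\textbf{Case (1)} $\xi D<1$. Then $b(D)=0$. By Claim~\ref{cl:value}, the candidate $(V_{>D},D)$ has value at most $2\mu+\xi D/2<2\mu+1$.

In the other two cases $\xi D\ge1$, so $D>\Gamma$. Let $D'$ be the good scale preceding $D$, and let $j=b(D')$. By Claim~\ref{cl:good} and the minimality of $D$,
\[
D\le\Gamma D'\qquad\text{and}\qquad j>\xi D'.
\]

\textbf{Case (2)} $|A_{>D'}|\ge5j$. The candidate $(V_{>D'},D')$ has $a\ge5j$ and $h\le j+\delta\mu/D'$. Its value is at most $2\mu-j/2+\xi D'/2<2\mu$.

\textbf{Case (3)} $|A_{>D'}|<5j$. Let $p$ be the largest power of $1/2$ that is at most $\min\{1/(10j),\,\delta/(3D)\}$. The algorithm tries this $p$. Since $j>\xi D/\Gamma$, the product $pj$ is at least a positive absolute constant. Consider one trial with parameters $D,D',p$, and the following events:
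\begin{itemize}
\item No vertex of $A$ is sampled. This has probability at least $1-5pj\ge1/2$.
\item Exactly one of the $j$ vertices counted by $b(D')$ is sampled. This has probability $pj(1-p)^{j-1}\ge pj/2$.
\item At most $2\delta\mu/D$ vertices are sampled from components with more than $D'/2$ vertices. These components lie in $W$, so the expected number is at most $3p\mu\le\delta\mu/D$. By Markov's inequality, the event has probability at least $1/2$.
\end{itemize}
The events concern disjoint sets of vertices, so they are independent. Thus w.h.p.\ all three hold in one of the $\Theta(\log n)$ trials. Consider that trial.

The vertex from the second event has fewer than $D'/2$ neighbors in its own component. So at least $D'/2$ of its first $D'$ neighbors lie in $A$, which gives $a\ge D'/2$. Each sampled vertex has neighbors only in $A$ and in its own component. Therefore
\[
h\le b(D)+r(D)+1+\frac{2\delta\mu}D\le2\xi D+\frac{3\delta\mu}D .
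\]
By Claim~\ref{cl:value} and $\xi D\le D'/32$, the value is at most $2\mu-D'/4+\frac92\xi D<2\mu$.

In each case $\mu\le\lfloor U\rfloor\le2\mu$. This completes the proof of Theorem~\ref{thm:two}.\qed

\section{The Algorithm for the Adjacency Matrix Model}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Host $G$ in the complete graph on $V$. Its lists are known without any query, and one matrix query tests membership in $G$. Apply Lemma~\ref{lem:est} with $D=n$ and $\zeta=\epsilon n$. This takes $\Ot(n/\epsilon)$ time. Return $\widetilde\nu=\widehat\nu$ and $\widetilde\mu=(\widehat\mu-\epsilon n)/2$.

For the lower bound, compare the empty graph with a uniformly random matching of $\lfloor2\epsilon n\rfloor+1$ edges. For either problem, no answer is valid for both. Fix the random choices of an algorithm, and consider the pairs it queries on the empty graph. Each is an edge of the random matching with probability $O(\epsilon/n)$. So distinguishing the two inputs with constant advantage takes $\Omega(n/\epsilon)$ queries.
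\end{proof}

\section{Removing the Logarithmic Factors for Fixed $\epsilon$}

Since $\Fresh$ needs no data structure, Theorem~\ref{thm:nolog} follows once we know that it serves both problems with a constant horizon. In this section $H=G$, and $F(t)$ refers to $\Fresh$.

\begin{lemma}\label{lem:const}
We have $\mu(G)\le F(1)\le2\mu(G)$, and $\frac t{1+t}\nu(G)\le F(t)\le2\nu(G)$ for all $t>0$.
\end{lemma}
\begin{proof}
For an edge $uv$, equation \eqref{eq:ode} gives $(1/q_u)'\ge q_v/q_u$ and $(1/q_v)'\ge q_u/q_v$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1{q_u(t)}-1\Big)\Big(\frac1{q_v(t)}-1\Big)\ge\int_0^t\frac{q_v}{q_u}\cdot\int_0^t\frac{q_u}{q_v}\ge t^2 .
\]
So the vertices with $1-q_v(t)\ge t/(1+t)$ form a cover, which proves the lower bound on $F(t)$. The upper bound was proved in Lemma~\ref{lem:slacknu}. At $t=1$ the display is equivalent to $q_u(1)+q_v(1)\le1$. Summing over a maximum matching gives $F(1)\ge\mu(G)$.

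It remains to show $F(1)\le2\mu(G)$. Take $A$ attaining the minimum in Proposition~\ref{prop:tb}, and split the integral of \eqref{eq:Fprime} by edges. The edges touching $A$ contribute at most $2\sum_{v\in A}(1-q_v(1))\le2|A|$. For a component $C$ of $G-A$ of size $c$, let $g(t)$ be the contribution of its internal edges up to time $t$. Then $0<\sum_{v\in C}q_v\le c-g$, and so
\[
g'\le\Big(\sum_{v\in C}q_v\Big)^2-\sum_{v\in C}q_v^2\le\Big(1-\frac1c\Big)(c-g)^2 .
\]
Integrating gives $1/(c-g(1))\le1/c+(1-1/c)=1$. Hence $g(1)\le c-1\le2\lfloor c/2\rfloor$. Summing over the components finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Use horizon $t=1$ for matching, and a sufficiently large constant $t=O(1/\epsilon)$ for vertex cover. By Lemma~\ref{lem:const}, it suffices to estimate $F(t)$ with a small constant relative error for (i), and with additive error a small constant times $n$ for (ii) and (iii).

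For (ii) and (iii), a constant number of calls from uniform vertices suffices, by Chebyshev's inequality. By Lemma~\ref{lem:fresh}, each takes expected time $O(\bar d+1)$ with host $G$, and $O(n)$ with the complete host.

For (i), discard the isolated vertices in $O(n)$ time, and return $0$ if nothing remains. Suppose that $n'$ vertices remain, with average degree $d'\ge1$. The vertices of a maximal matching cover all edges, so $F(t)\ge\mu(G)\ge m/(2n')=d'/4$. A call from a uniform vertex thus returns a finite value with probability at least $d'/(4n')$. So $O(n'/d')$ calls suffice, and each takes expected time $O(d')$.
\end{proof}

\end{document}
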